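\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathscr J}
\newcommand{\D}{\mathscr D}
\newcommand{\W}{\mathscr W}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfu}{\mathsf u}
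\newcommand{\sfv}{\mathsf v}
\newcommand{\frp}{\mathfrak p}
\newcommand{\g}{\mathrm g}

\begin{document}

\title[Variational convergence to Balanced Viscosity solutions]{A short proof of the variational convergence to Balanced Viscosity solutions of rate-independent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the main results of Bonaschi and Rossi on the convergence of the trajectory functionals of gradient systems to the functional describing Balanced Viscosity solutions. Their $\liminf$ theorem is obtained in full from Jensen's inequality. Their $\limsup$ inequality follows from a single construction, which covers the vanishing-viscosity and the stochastic approximations and only needs a $\mathrm C^1$ energy. The strict convergence of the recovery sequences, asserted in the 2017 version of their paper, is false in general in dimension $d\ge2$. We prove weak convergence for every limit curve, and strict convergence for every limit curve for which it is possible.
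\end{abstract}
\maketitle

\section{\bf Introduction}

A rate-independent system in $\R^d$ is given by a convex, positively $1$-homogeneous dissipation potential $\Psi_0$ and an energy $\E\in\mathrm C^1([0,T]\times\R^d)$. Its evolution is formally governed by
\begin{equation}\label{ris}
\partial\Psi_0(\dot u(t))+\mathrm D\E(t,u(t))\ni0 .
\end{equation}
When $\E(t,\cdot)$ is not convex, solutions may jump, and a weak formulation has to say how much energy a jump dissipates.

\medskip
\paragraph{\bf Balanced Viscosity solutions and their approximation.}
One answer is to replace $\Psi_0$ in \eqref{ris} by superlinear potentials $\Psi_n$ converging to it. The vanishing-viscosity choice, proposed in \cite{EM}, led to the \emph{Balanced Viscosity} solutions of \cite{MRS12,MRS16}. For these, a jump costs as much as the cheapest transition between its endpoints, measured by a \emph{contact potential}. In dimension one, \textsc{Bonaschi \& Peletier} \cite{BP} derived the same solutions from the large deviations of a jump process.

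Both the approximating and the limiting solutions are the zeros of functionals of trajectories, denoted here by $\J_n$ and $\J$. The two main theorems of \textsc{Bonaschi \& Rossi} \cite{BR} compare them in any dimension:
\begin{itemize}
\item Theorem 5.2 of \cite{BR} gives $\liminf_n\J_n(u_n)\ge\J(u)$ whenever $u_n\to u$ weakly in $\BV$, for general potentials $\Psi_n$ whose bipotentials converge variationally.
\item Theorem 5.8 of \cite{BR} asserts that every $u\in\BV$ is the strict limit of curves $u_n$ with $\limsup_n\J_n(u_n)\le\J(u)$. It concerns the vanishing-viscosity and the stochastic potentials, and assumes $\mathrm D\E$ bounded and Lipschitz in time.
\end{itemize}
All our references to \cite{BR} are to the version of October 2017; we make no claim about the wording of the later journal version.

\medskip
\paragraph{\bf Our results.}
We reprove the first theorem as it stands (\textbf{Theorem \ref{thm:liminf}}). The second cannot be proved as it stands, because it is false for $d\ge2$. Indeed, a strictly converging sequence must cross each jump along an almost shortest path, whereas the cheapest transition may go around an energy barrier (Example \ref{ex:wall}). \textbf{Theorem \ref{thm:limsup}} and Corollary \ref{cor:strict} give the $\limsup$ inequality for every $u$ along a weakly converging sequence, and along a strictly converging one in exactly the cases in which this is possible. These include all curves when $d=1$.

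The $\limsup$ inequality needs no assumption on $\mathrm D\E$ beyond continuity, and it holds for a general class of potentials. It is asked in \cite{BR} whether the convergence of the bipotentials alone suffices; Example \ref{ex:open} shows that it does not.

Each proof rests on one observation.
\begin{itemize}
\item \emph{Lower bound.} By Jensen's inequality, the dissipation over a time interval dominates a single value of the bipotential, see \eqref{key}. We pass to the limit in this inequality between numbers, and then differentiate. This replaces Ioffe's theorem, the analysis of limit measures, and the argument of \cite[Prop.~7.3]{MRS16} used in \cite{BR}. No convexity of the contact potential is needed.
\item \emph{Upper bound.} We let the recovery curve follow $u$ under a speed limit. At almost every time it either coincides with $u$, and is therefore stable, or moves at the optimal speed. Stable states are thus never shifted in time. This removes the error estimates that occupy most of the proof in \cite{BR}, where they are carried out separately for the two families of potentials.
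\end{itemize}

Several ingredients are borrowed. The reparametrization of graphs comes from \cite{EM,MRS12}, and filling in jumps is the graph completion of \cite{BrRa}. Differentiating an inequality in the limit is a one-dimensional form of the blow-up method \cite{FM}. The idea of crossing jumps at the speed that minimizes the bipotential is that of \cite{BP,BR}. The speed limit is imposed through the classical Lipschitz envelope underlying F.~Riesz's rising sun lemma. That strict convergence constrains jump transitions is familiar for functionals with linear growth, cf.\ \cite{RS}. No result from these papers is used in our proofs, which rely only on basic convex analysis and on real analysis in one variable.

\medskip
\paragraph{\bf Plan of the paper.}
\underline{Section \ref{s:setup}} fixes the hypotheses and defines the functionals. The main results, the examples and the counterexamples are in \underline{Section \ref{s:main}}. The two theorems are proved in \underline{Section \ref{s:proofs}}.

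\section{\bf Contact potentials and trajectory functionals}\label{s:setup}

\subsection{Preliminary definitions}
We fix an arbitrary norm $|\cdot|$ on $\R^d$ and an energy $\E\in\mathrm C^1([0,T]\times\R^d)$. We write
\[
F(t,x):=-\mathrm D\E(t,x)
\]
for the force. A \emph{dissipation potential} is a convex function $\Psi:\R^d\to[0,\infty)$ with $\Psi(0)=0$. Its conjugate satisfies $\Psi^*\ge\Psi^*(0)=0$, and
\begin{equation}\label{mono}
\Psi(\alpha v)\le\alpha\Psi(v)\ \text{ for }\alpha\in[0,1],\qquad\text{so that}\quad \tau\mapsto\tau\Psi(v/\tau)\ \text{ is nonincreasing.}
\end{equation}

Curves $u\in\BV([0,T];\R^d)$ are defined at every point and have one-sided limits $u(t_\pm)$. We denote by $\Var(u;I)$ the pointwise variation on an interval $I$ with respect to $|\cdot|$. For a positively $1$-homogeneous potential $\Psi_0$, the variation $\Var_{\Psi_0}(u;I)$ is the supremum of $\sum_j\Psi_0(u(t_j)-u(t_{j-1}))$ over $t_0<\dots<t_N$ in $I$. It equals $\int_I\Psi_0(\dot u)$ if $u$ is absolutely continuous. In general,
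\begin{equation}\label{split}
\Var_{\Psi_0}(u;[a,b])=\Psi_0(u(a_+)-u(a))+\Var_{\Psi_0}(u;(a,b))+\Psi_0(u(b)-u(b_-)),
\end{equation}
and likewise for $\Var$. As in \cite{BR}, we say that $u_n\to u$ \emph{weakly}, and write $u_n\weakto u$, if $u_n(t)\to u(t)$ for all $t$ and $\sup_n\Var(u_n;[0,T])<\infty$. The convergence is \emph{strict} if also $\Var(u_n;[0,T])\to\Var(u;[0,T])$.

\subsection{Generation of the contact potential}
Let $(\Psi_n)_n$ be dissipation potentials with superlinear growth, so that each $\Psi_n^*$ is finite and continuous. The associated \emph{bipotentials} are
\[
\sfb_n(\tau,v,\xi):=\tau\Psi_n(v/\tau)+\tau\Psi_n^*(\xi)\quad\text{for }\tau>0,\qquad \sfb_n(0,v,\xi):=I_{\{0\}}(v),
\]
where $I_K$ is $0$ on $K$ and $+\infty$ elsewhere. They are convex and positively $1$-homogeneous in $(\tau,v)$. We define
\begin{equation}\label{defp}
\sfp(\tau,v,\xi):=\inf\Big\{\liminf_{n\to\infty}\sfb_n(\tau_n,v_n,\xi_n):(\tau_n,v_n,\xi_n)\to(\tau,v,\xi)\Big\},
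\end{equation}
and set $\frp(v,\xi):=\sfp(0,v,\xi)$ and $\Psi_0(v):=\sfp(1,v,0)$.

\begin{hypothesis}\label{hyp:H}\upshape\
\begin{enumerate}
\item[(H1)] For every $\xi$ there is a sequence $\xi_n\to\xi$ with the following property: for every $(\tau,v)$ there are $(\tau_n,v_n)\to(\tau,v)$ with $\limsup_n\sfb_n(\tau_n,v_n,\xi_n)\le\sfp(\tau,v,\xi)$.
\item[(H2)] $\Psi_0$ is a positively $1$-homogeneous dissipation potential, and $\Psi_0(v)>0$ for $v\ne0$.
\end{enumerate}
\end{hypothesis}

This is the setting of \cite[Thm.~5.2]{BR}. Condition (H1) is Hypothesis 4.1 there. The homogeneity in (H2) is part of the wording of that theorem and is needed to define its limit functional. We list it as an assumption because it does not follow from (H1), as a constant quadratic sequence shows.

The stable set $K^*:=\partial\Psi_0(0)$ is a compact convex neighbourhood of $0$, and $\Psi_0^*=I_{K^*}$. For the upper bound only, we shall also assume the following.

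\begin{hypothesis}\label{hyp:R}\upshape
The function $\frp$ is finite and continuous on $\R^d\times\R^d$, and $\kappa_n:=\max_{K^*}\Psi_n^*\to0$.
\end{hypothesis}

\begin{lemma}\label{l:basic}
Assume Hypothesis \ref{hyp:H}. Then:
\begin{enumerate}
\item $\sfp$ is lower semicontinuous, positively $1$-homogeneous in $(\tau,v)$, and $\sfp(\tau,v,\xi)\ge\Psi_0(v)$;
\item $\liminf_n\Psi_n^*(\xi_n)\ge I_{K^*}(\xi)$ whenever $\xi_n\to\xi$;
\item if $\kappa_n\to0$, then $\frp(v,\xi)=\Psi_0(v)$ for all $\xi\in K^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first two properties are immediate from \eqref{defp}. By \eqref{mono}, $\sfb_n(\tau,v,\xi)\ge\sfb_n(\tau+1,v,0)$. Hence $\sfp(\tau,v,\xi)\ge\sfp(\tau+1,v,0)=\Psi_0(v)$.

(2) For each $z$, (H1) at $(1,z,0)$ yields $z_n:=v_n/\tau_n\to z$ with $\limsup_n\Psi_n(z_n)\le\Psi_0(z)$. Thus $\liminf_n\Psi_n^*(\xi_n)\ge\langle\xi,z\rangle-\Psi_0(z)$, and we take the supremum over $z$.

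(3) Let $\tau>0$ and take $z_n\to v/\tau$ as in (2). Then $\sfp(\tau,v,\xi)\le\liminf_n\sfb_n(\tau,\tau z_n,\xi)\le\Psi_0(v)$. Let $\tau\downarrow0$ and use (1).
\end{proof}

\subsection{The functionals}
The cost of a jump from $x$ to $y$ at time $t$ is
\[
\Delta(t;x,y):=\inf\Big\{\int_0^1\frp\big(\dot\theta,F(t,\theta)\big)\dd r:\ \theta\in\AC([0,1];\R^d),\ \theta(0)=x,\ \theta(1)=y\Big\}.
\]
By homogeneity the parametrization of $\theta$ is immaterial. Lemma \ref{l:basic} gives $\Delta(t;x,y)\ge\Psi_0(y-x)$, and $\Delta(t;x,x)=0$.

The \emph{half-jumps} of $u$ in $[s,s']$ are the triples $(t,x,y)$ with $x\ne y$ of the form $(t,u(t_-),u(t))$, $t\in(s,s']$, or $(t,u(t),u(t_+))$, $t\in[s,s')$. The total variation $\Var_{\Psi_0,\sfp,\E}$ of \cite{MRS12,BR}, abbreviated to $\Var_\sfp$, is obtained from $\Var_{\Psi_0}$ by charging each half-jump $\Delta$ in place of $\Psi_0$:
\begin{equation}\label{varp}
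\Var_\sfp(u;[s,s']):=\Var_{\Psi_0}(u;[s,s'])+\sum_{\text{half-jumps}}\big(\Delta(t;x,y)-\Psi_0(y-x)\big).
\end{equation}
We shall use it through the cost of a cell $[a,b]$,
\[
\sfc(u;a,b):=\Delta(a;u(a),u(a_+))+\Var_{\Psi_0}(u;(a,b))+\Delta(b;u(b_-),u(b)).
\]
By \eqref{split}, summing $\sfc$ over the cells of a partition gives \eqref{varp} with the series restricted to the half-jumps at the nodes. The terms of the series are nonnegative, so
\begin{equation}\label{cells}
\Var_\sfp(u;[s,s'])=\sup\Big\{\sum_{j=1}^N\sfc(u;t_{j-1},t_j):\ s=t_0<\dots<t_N=s'\Big\}.
\end{equation}

The dissipation functionals are
\begin{align*}
\D_n(u;[a,b])&:=\int_a^b\big(\Psi_n(\dot u)+\Psi_n^*(F(t,u))\big)\dd t\quad\text{if $u\in\AC([a,b];\R^d)$, and $+\infty$ otherwise},\\
\D(u;[a,b])&:=\Var_\sfp(u;[a,b])+\int_a^bI_{K^*}(F(t,u))\dd t .
\end{align*}
With $\W(u):=\E(T,u(T))-\E(0,u(0))-\int_0^T\partial_t\E(t,u)\dd t$, the trajectory functionals of \cite{BR} are
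\[
\J_n(u):=\D_n(u;[0,T])+\W(u),\qquad \J(u):=\D(u;[0,T])+\W(u).
\]

Finally, call a curve from $x$ to $y$ a \emph{geodesic} if its length is $|y-x|$. Restricting the infimum in $\Delta$ to geodesics defines a cost $\Delta^\g\ge\Delta$. We define $\Var_\sfp^\g$, $\sfc^\g$, $\D^\g$ and $\J^\g$ as above, with $\Delta^\g$ in place of $\Delta$. Formula \eqref{cells} holds for them too.

\section{\bf Main results}\label{s:main}

\subsection{The $\Gamma$-liminf result}
Apart from its last sentence, the following is \cite[Thm.~5.2]{BR}.

\begin{theorem}\label{thm:liminf}
Assume Hypothesis \ref{hyp:H}, and let $u_n\weakto u$ in $\BV([0,T];\R^d)$. Then, for all $0\le s\le t\le T$,
\begin{gather}
\E(t,u_n(t))\to\E(t,u(t)),\qquad\int_0^t\partial_t\E(r,u_n(r))\dd r\to\int_0^t\partial_t\E(r,u(r))\dd r,\label{energy}\\
\liminf_{n\to\infty}\D_n(u_n;[s,t])\ge\D(u;[s,t]).\label{lower}
\end{gather}
In particular, $\liminf_n\J_n(u_n)\ge\J(u)$. If $u_n\to u$ strictly, the same holds with $\D^\g$ and $\J^\g$ in place of $\D$ and $\J$.
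\end{theorem}

\subsection{Examples}
We consider the two families treated in \cite[Thm.~5.8]{BR}.

\smallskip\noindent\textbf{Vanishing viscosity.} Let $\Psi_0$ be any potential as in (H2), let $\|\cdot\|$ be a norm, and let $\eps_n\downarrow0$. With $D(\xi):=\min_{\zeta\in K^*}\|\xi-\zeta\|_*$, take
\begin{equation}\label{visc}
\Psi_n(v)=\Psi_0(v)+\frac{\eps_n}2\|v\|^2,\qquad\Psi_n^*(\xi)=\frac{D(\xi)^2}{2\eps_n}.
\end{equation}

\noindent\textbf{Stochastic approximation.} For $A>0$, take $\Psi_n(v)=\sum_{i=1}^d\psi_n(v_i)$, so that $\Psi_n^*(\xi)=\sum_{i=1}^d\psi_n^*(\xi_i)$, where
\begin{equation}\label{stoch}
\psi_n(z)=\frac1n\int_0^z\operatorname{arsinh}(e^{nA}y)\dd y,\qquad\psi_n^*(z)=\frac{e^{-nA}}n\big(\cosh(nz)-1\big).
\end{equation}
Here the limit potential will be $\Psi_0=A\|\cdot\|_1$, with $K^*=[-A,A]^d$.

\begin{proposition}\label{prop:ex}
Both families satisfy Hypotheses \ref{hyp:H} and \ref{hyp:R}. For $\tau>0$ one has $\sfp(\tau,v,\xi)=\Psi_0(v)+I_{K^*}(\xi)$, while
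\[
\frp(v,\xi)=\Psi_0(v)+\|v\|D(\xi)\ \text{ for \eqref{visc}},\qquad\frp(v,\xi)=\|v\|_1\max\{A,\|\xi\|_\infty\}\ \text{ for \eqref{stoch}}.
\]
\end{proposition}
\begin{proof}
In this proof $\Psi_0$, $\sfp$ and $\frp$ denote the stated expressions. In both cases $\frp$ is continuous and equals $\Psi_0(v)$ for $\xi\in K^*$. Moreover $\kappa_n\le d/n$, and $\Psi_n^*(\xi_n)\to\infty$ if $\xi_n\to\xi\notin K^*$. It suffices to check that
\begin{enumerate}
\item[(i)] $\liminf_n\sfb_n(\tau_n,v_n,\xi_n)\ge\frp(v,\xi)$ whenever $(\tau_n,v_n,\xi_n)\to(\tau,v,\xi)$;
\item[(ii)] for $v\ne0$ there are $0<\tau_n\to0$ with $\limsup_n\sfb_n(\tau_n,v,\xi)\le\frp(v,\xi)$.
\end{enumerate}
Indeed, (i) and the blow-up of $\Psi_n^*$ outside $K^*$ give the lower bound by $\sfp$ along all sequences. The upper bound in (H1) holds with $\xi_n\equiv\xi$ and $v_n\equiv v$. For $v=0$ this is trivial, and for $\tau=0$ it is (ii). For $\tau>0$ and $\xi\in K^*$ it follows from (ii), since \eqref{mono} gives $\sfb_n(\tau,v,\xi)\le\sfb_n(\tau_n,v,\xi)+\tau\kappa_n$ once $\tau_n\le\tau$.

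For \eqref{visc} we have
\[
\sfb_n(\tau,v,\xi)=\Psi_0(v)+\frac{\eps_n\|v\|^2}{2\tau}+\frac{\tau D(\xi)^2}{2\eps_n}\ge\frp(v,\xi),
\]
which gives (i). The choice $\tau_n=\eps_n\|v\|/(D(\xi)+\sqrt{\eps_n})$ gives (ii).

For \eqref{stoch}, put $M:=\max\{A,\|\xi\|_\infty\}$ and let $0<m<M$. Young's inequality $\psi_n(z)\ge m|z|-\psi_n^*(m)$ yields
\[
\sfb_n(\tau_n,v_n,\xi_n)\ge m\|v_n\|_1+\tau_n\big(\Psi_n^*(\xi_n)-d\,\psi_n^*(m)\big).
\]
The bracket is at least $-d/n$ if $m\le A$, and it is eventually positive if $A<m<\|\xi\|_\infty$. Letting $n\to\infty$ and then $m\uparrow M$ gives (i). For (ii), take $\tau_n=e^{-n(M-A)}/n$. Then $\tau_n\Psi_n^*(\xi)\le d/n^2$. Since $\operatorname{arsinh}y\le\log(1+2y)$ for $y\ge0$, we also have
\[
\tau_n\psi_n(v_i/\tau_n)\le\frac{|v_i|}n\log\big(1+2n|v_i|e^{nM}\big)\to M|v_i|.\qedhere
\]
\end{proof}

\subsection{The $\Gamma$-limsup result}

\begin{theorem}\label{thm:limsup}
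Assume Hypotheses \ref{hyp:H} and \ref{hyp:R}, and let $u\in\BV([0,T];\R^d)$. Then:
\begin{enumerate}
\item there are Lipschitz curves $u_n\weakto u$ with $\limsup_n\J_n(u_n)\le\J(u)$;
\item there are Lipschitz curves $u_n\to u$ strictly with $\limsup_n\J_n(u_n)\le\J^\g(u)$.
\end{enumerate}
\end{theorem}

Thus $\J_n$ $\Gamma$-converges sequentially to $\J$ for weak convergence, and to $\J^\g$ for strict convergence. By Proposition \ref{prop:ex}, this applies to \eqref{visc} and \eqref{stoch}. We can now say exactly when the conclusion of \cite[Thm.~5.8]{BR} holds.

\begin{corollary}\label{cor:strict}
Under the same hypotheses, there are curves $u_n\to u$ strictly with $\limsup_n\J_n(u_n)\le\J(u)$ if and only if $\J(u)=+\infty$ or $\Delta^\g=\Delta$ at every half-jump of $u$. This is the case if $u$ is continuous, and for every $u$ if $d=1$.
\end{corollary}
\begin{proof}
By the two theorems, such curves exist if and only if $\J^\g(u)\le\J(u)$. By \eqref{varp}, this is the stated condition.

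Let $d=1$ and, say, $x<y$. Put $f(z):=\frp(1,F(t,z))\ge0$. Any transition $\theta$ from $x$ to $y$ costs at least $\int_0^1f(\theta)\dot\theta\dd r=\int_x^yf(z)\dd z$, which is the cost of the segment. Hence $\Delta^\g=\Delta$.
\end{proof}

\subsection{Two counterexamples}
The energies below are smooth, compactly supported and independent of time. They therefore satisfy all the assumptions made on $\E$ in \cite{BR}.

\begin{example}[Strict recovery fails for $d\ge2$]\label{ex:wall}
Let $\Psi_n$ be given by \eqref{visc} or \eqref{stoch}. Put $x^\pm:=(\pm1,0,\dots,0)$, and let $u(0)=x^-$ and $u(t)=x^+$ for $t>0$. Choose $\phi\in\mathrm C_c^\infty(\R^d)$, supported in $\{|x_1|<1\}$, with $\phi\ge0$ and $\phi=1$ on
\[
\Sigma:=\{x:\ x_1=0,\ |x-x^-|\le|x^+-x^-|+1\}.
\]
Let $\E:=M\phi$ with $M>0$. Since $d\ge2$, some polygon joins $x^-$ to $x^+$ outside the support of $\phi$. Along it $F=0$, so its cost is its $\Psi_0$-length $L$, which does not depend on $M$. Hence $\J(u)\le L$.

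Now let $u_n\to u$ strictly, with $u_n$ absolutely continuous. For large $n$, the endpoints of $u_n$ lie outside the support of $\phi$, so $\W(u_n)=0$. The curve $u_n$ crosses $\{x_1=0\}$ at some time $t_n$, and $u_n(t_n)\in\Sigma$ because its length tends to $|x^+-x^-|$. By Young's inequality,
\[
\J_n(u_n)\ge\int_{t_n}^T\langle F(t,u_n),\dot u_n\rangle\dd t=M\phi(u_n(t_n))-M\phi(u_n(T))=M .
\]
For $M>L$ this contradicts \cite[Thm.~5.8]{BR}, whichever norm defines strict convergence. The gap is in Step 1 of its proof, where filling the jumps with optimal transitions is taken to preserve the total variation.
\end{example}

\begin{example}[Hypothesis \ref{hyp:H} alone does not give recovery]\label{ex:open}
Let $d=1$, $c_n:=n/(n+1)$, and $\Psi_n:=c_n\tilde\Psi_n$ with $\tilde\Psi_n(v):=|v|+v^2/(2n^3)$. The bipotentials are related by $\sfb_n(\tau,v,c_n\xi)=c_n\tilde\sfb_n(\tau,v,\xi)$. By Proposition \ref{prop:ex}, Hypothesis \ref{hyp:H} holds, with $K^*=[-1,1]$ and continuous $\frp$. However, $\Psi_n^*(1)=c_nn/2\to\infty$.

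Take $\E\in\mathrm C_c^\infty(\R)$ with $\E(x)=-x$ near $0$, and $u\equiv0$. Then $\J(u)=0$. If $u_n\weakto u$, then for each $t$ we eventually have $F(t,u_n(t))=1$. Fatou's lemma gives $\J_n(u_n)\to\infty$.
\end{example}

\section{\bf Proofs of Theorems \ref{thm:liminf} and \ref{thm:limsup}}\label{s:proofs}

\subsection{The lower bound}
Let $w$ be absolutely continuous on $[t,t']$, with $t<t'$, and let $r$ minimize $\Psi_n^*(F(\cdot,w(\cdot)))$ on $[t,t']$. Jensen's inequality for $\Psi_n$ gives
\begin{equation}\label{key}
\D_n(w;[t,t'])\ge\sfb_n\big(t'-t,\ w(t')-w(t),\ F(r,w(r))\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:liminf}]
\emph{Step 1: reduction to one cell.}
The curves $u_n$ are uniformly bounded and converge pointwise, so \eqref{energy} follows by continuity and dominated convergence. We may assume that the left-hand side of \eqref{lower} is finite. Then Fatou's lemma and Lemma \ref{l:basic}(2) give $F(r,u(r))\in K^*$ for almost all $r\in(s,t)$. By \eqref{cells} and the superadditivity of $\liminf$, it remains to prove, for all $a<b$, that
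\[
\Lambda:=\liminf_{n\to\infty}\D_n(u_n;[a,b])\ge\sfc(u;a,b).
\]
Passing to a subsequence, we may assume that $\D_n(u_n;[a,b])\to\Lambda<\infty$ and that all these values are finite.

\smallskip\noindent\emph{Step 2: a limit curve.}
Put $V_n(t):=\D_n(u_n;[a,t])$. The function $t\mapsto t-a+\Var(u_n;[a,t])+V_n(t)$ is continuous and strictly increasing on $[a,b]$, and it is bounded uniformly in $n$. Dividing it by its value at $b$, we get a bijection $\sfs_n:[a,b]\to[0,1]$. The functions
\[
\sft_n:=\sfs_n^{-1},\qquad\sfu_n:=u_n\circ\sft_n,\qquad\sfv_n:=V_n\circ\sft_n
\]
are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to Lipschitz functions $\sft,\sfu,\sfv$, with $\sfv(1)-\sfv(0)=\Lambda$.

Fix $0\le s<s'\le1$ and apply \eqref{key} to $u_n$ on $[\sft_n(s),\sft_n(s')]$. The intermediate point has the form $\sft_n(r_n)$ with $r_n\in[s,s']$. If $r$ is a cluster point of $(r_n)_n$, then \eqref{defp} gives
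\[
\sfv(s')-\sfv(s)\ge\sfp\big(\sft(s')-\sft(s),\ \sfu(s')-\sfu(s),\ F(\sft(r),\sfu(r))\big).
\]
Divide by $s'-s$ and let $s'\downarrow s$. Since $\sfp$ is homogeneous and lower semicontinuous, we obtain $\dot\sfv\ge\sfp(\dot\sft,\dot\sfu,F(\sft,\sfu))$ almost everywhere. Hence
\begin{equation}\label{param}
\Lambda\ge\int_0^1\sfp\big(\dot\sft,\dot\sfu,F(\sft,\sfu)\big)\dd s .
\end{equation}

\noindent\emph{Step 3: its three pieces.}
The function $\sft$ is nondecreasing from $a$ to $b$. Write $\{\sft=a\}=[0,s_a]$ and $\{\sft=b\}=[s_b,1]$. For $t\in(a,b)$, let $\sfs(t)$ be any cluster point of $(\sfs_n(t))_n$. Then
\[
\sft(\sfs(t))=t,\qquad\sfu(\sfs(t))=u(t).
\]
The first identity forces $\sfs$ to be increasing, with limits $s_a$ at $a$ and $s_b$ at $b$. The second then gives $\sfu(s_a)=u(a_+)$ and $\sfu(s_b)=u(b_-)$. Also $\sfu(0)=u(a)$ and $\sfu(1)=u(b)$.

On $[0,s_a]$ we have $\sft\equiv a$, so this interval contributes at least $\Delta(a;u(a),u(a_+))$ to \eqref{param}. Likewise $[s_b,1]$ contributes at least $\Delta(b;u(b_-),u(b))$. Since $\sfp\ge\Psi_0$ and $u=\sfu\circ\sfs$, the interval $[s_a,s_b]$ contributes at least $\Var_{\Psi_0}(u;(a,b))$. Thus $\Lambda\ge\sfc(u;a,b)$, which proves \eqref{lower}.

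\smallskip\noindent\emph{Step 4: strict convergence.}
The variation is additive over intervals and lower semicontinuous under pointwise convergence. So strict convergence implies $\Var(u_n;[a,b])\to\Var(u;[a,b])$, and the length of $\sfu$ is at most
\[
\Var(u;[a,b])=|u(a_+)-u(a)|+\Var(u;(a,b))+|u(b)-u(b_-)|.
\]
Each of the three pieces of $\sfu$ is at least as long as the corresponding summand, so equality holds for each. The first and last pieces are therefore geodesics, and Step 3 gives $\Lambda\ge\sfc^\g(u;a,b)$.
\end{proof}

\subsection{The upper bound}
We need two short lemmas. The first makes (H1) locally uniform. In it, $\tau_n(v,\xi)$ is a nearly optimal time in which to perform the displacement $v$ under the force $\xi$.

\begin{lemma}\label{l:time}
Assume Hypotheses \ref{hyp:H} and \ref{hyp:R}. Let $Q\subset\R^d\times\R^d$ be compact and $\eps>0$. There are $\delta>0$ and, for large $n$, Borel functions $\tau_n$ on $Q$ with $\inf\tau_n>0$ and $\sup\tau_n\to0$, such that
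\[
\sfb_n(\tau_n(v,\xi),v,\xi')\le\frp(v,\xi)+\eps\qquad\text{for all }(v,\xi)\in Q\text{ and }|\xi'-\xi|\le\delta .
\]
\end{lemma}
\begin{proof}
By a finite covering, it suffices to construct $\delta$ and $\tau_n$ near a given point $(\bar v,\bar\xi)$. Put $\bar p:=\frp(\bar v,\bar\xi)$. By continuity, there are $\rho>1$ and a simplex with nonzero vertices $v^0,\dots,v^d$, containing $\bar v$ in its interior, such that $\frp(v^j,\rho\bar\xi)<\bar p+\eps/3$ for all $j$. By (H1) there are $\zeta_n\to\rho\bar\xi$ and $(\tau_n^j,v_n^j)\to(0,v^j)$ with
\[
\sfb_n(\tau_n^j,v_n^j,\zeta_n)\le\bar p+\eps/3\qquad\text{for large }n.
\]
In particular $\tau_n^j>0$, since $v_n^j\ne0$.

Recall that $0$ is interior to $K^*$. Hence, if $\delta$ is small and $n$ is large, any $v,\xi'$ with $|v-\bar v|\le\delta$ and $|\xi'-\bar\xi|\le2\delta$ can be written as convex combinations
\[
v=\sum_j\alpha_jv_n^j,\qquad\xi'=\rho^{-1}\zeta_n+(1-\rho^{-1})\omega\quad\text{with }\omega\in K^*.
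\]
Set $\tau_n:=\sum_j\alpha_j\tau_n^j$, which is an affine function of $v$. By convexity, $\Psi_n^*(\xi')\le\Psi_n^*(\zeta_n)+\kappa_n$ and
\[
\sfb_n(\tau_n,v,\xi')\le\sum_j\alpha_j\sfb_n(\tau_n^j,v_n^j,\zeta_n)+\tau_n\kappa_n\le\bar p+2\eps/3
\]
for large $n$. Finally, decrease $\delta$ so that $\bar p\le\frp(v,\xi)+\eps/3$ whenever $|v-\bar v|\le\delta$ and $|\xi-\bar\xi|\le\delta$.
\end{proof}

The second lemma imposes the speed limit.

\begin{lemma}\label{l:speed}
Let $m:[a,b]\to\R$ be nondecreasing, with $m(b)-m(a)\le b-a$. There is a nondecreasing $1$-Lipschitz function $\lambda$, equal to $m$ at $a$ and $b$, such that for almost every $t$
\[
\lambda(t)=m(t)\qquad\text{or}\qquad\dot\lambda(t)=1 .
\]
\end{lemma}
\begin{proof}
Put $\mu(t):=\inf_{a\le r\le t}(m(r)+t-r)$. Then $\mu\le m$ and $\mu(a)=m(a)$. For $t<t'$, distinguishing $r\le t$ from $r>t$ gives
\[
\min\{\mu(t)+t'-t,\ m(t)\}\le\mu(t')\le\mu(t)+t'-t .
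\]
So $\mu$ is nondecreasing and $1$-Lipschitz, with right derivative $1$ wherever $\mu<m$. The function $\lambda(t):=\max\{\mu(t),\,m(b)-b+t\}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limsup}]
We prove both statements together. For (2), read $\Delta^\g$, $\sfc^\g$, $\Var_\sfp^\g$ for $\Delta$, $\sfc$, $\Var_\sfp$, and take all transitions to be geodesics.

Suppose first that $F(t,u(t))\notin K^*$ on a set of positive measure, so that $\J(u)=\J^\g(u)=\infty$. Enumerate the jump times of $u$, and let $u_n$ be the piecewise affine interpolant of $u$ on a partition of mesh at most $1/n$ containing the first $n$ of them. These curves converge pointwise and have variation at most that of $u$, so they converge strictly. From now on we assume that
\begin{equation}\label{stable}
F(t,u(t))\in K^*\qquad\text{for almost all }t\in(0,T).
\end{equation}

\noindent\emph{Step 1: a fine partition.}
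Fix $\eps\in(0,1)$. For each half-jump $(t,x,y)$ choose a transition of cost at most $\Delta(t;x,y)+\eps|y-x|$, parametrized by arclength. Testing with segments gives $\Delta(t;x,y)\le C|y-x|$, with $C$ independent of the half-jump. Since $\frp\ge\Psi_0$, the chosen transition has length at most $C_0|y-x|$, with $C_0\ge1$ independent of $\eps$ and of the half-jump. In case (2) we take $C_0=1$.

Let $X$ be the closed ball about $0$ of radius $\sup|u|+C_0\Var(u;[0,T])$. Apply Lemma \ref{l:time} with $Q=\{|v|\le1\}\times F([0,T]\times X)$ to get $\delta$ and $\tau_n$. By uniform continuity there is $\eta\in(0,\eps)$ such that, on $[0,T]\times X$,
\[
|F(t,x)-F(t',x')|\le\delta\qquad\text{if }|t-t'|\le\eta\text{ and }|x-x'|\le\eta .
\]
Choose a partition of $[0,T]$ whose cells $[a,b]$ satisfy $b-a\le\eta$ and $\Var(u;(a,b))\le\eta$. One exists because $t\mapsto\Var(u;[0,t])$ is monotone and bounded, and we may add finitely many nodes to it at will.

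\smallskip\noindent\emph{Step 2: the path in a cell.}
Fix a cell $[a,b]$, and put $\ell_0(t):=\Var(u;(a,t])$ for $t\in(a,b)$. The rule $\gamma_0(\ell_0(t)):=u(t)$ defines a $1$-Lipschitz map on the range of $\ell_0$. Extend it by continuity to the closure, and affinely across the gaps. This gives a $1$-Lipschitz curve $\gamma_0$ on $[0,\Var(u;(a,b))]$, from $u(a_+)$ to $u(b_-)$. Inserting segments does not change the $\Psi_0$-variation, so $\int\Psi_0(\dot\gamma_0)=\Var_{\Psi_0}(u;(a,b))$.

Concatenate the transition from $u(a)$ to $u(a_+)$, the curve $\gamma_0$, and the transition from $u(b_-)$ to $u(b)$; any of the three may be trivial. We obtain a $1$-Lipschitz curve $\gamma:[0,S]\to X$ and a nondecreasing $\ell:[a,b]\to[0,S]$ with
\begin{equation}\label{path}
u=\gamma\circ\ell,\qquad\ell(a)=0,\qquad\ell(b)=S\le C_0\Var(u;[a,b]).
\end{equation}
On the three pieces, define a frozen force $\zeta(s)$ as $F(a,\gamma(s))$, $F(a,u(a_+))$ and $F(b,\gamma(s))$, respectively. By the choice of the partition,
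\begin{equation}\label{frozen}
|F(t,\gamma(s))-\zeta(s)|\le\delta\qquad\text{for all }t\in[a,b],\ s\in[0,S].
\end{equation}
Since $K^*$ is closed, \eqref{stable} gives $F(a,u(a_+))\in K^*$. By Lemma \ref{l:basic}(3), $\frp(\dot\gamma,\zeta)=\Psi_0(\dot\gamma)$ on the middle piece. Hence
\begin{equation}\label{pathcost}
\int_0^S\frp(\dot\gamma,\zeta)\dd s\le\sfc(u;a,b)+\eps S .
\end{equation}

\noindent\emph{Step 3: following $u$ under the speed limit.}
Fix a Borel representative of $\dot\gamma$ with $|\dot\gamma|\le1$, and put
\[
\tau(s):=\tau_n(\dot\gamma(s),\zeta(s)),\qquad\sigma(s):=\int_0^s\tau(r)\dd r .
\]
The function $\sigma$ is increasing and bi-Lipschitz, and $\sigma(S)\le b-a$ for large $n$. Let $\lambda$ be given by Lemma \ref{l:speed} for $m=\sigma\circ\ell$, and define
\[
h:=\sigma^{-1}\circ\lambda,\qquad w:=\gamma\circ h .
\]
Then $h$ is Lipschitz and nondecreasing from $0$ to $S$. The curve $w$ is Lipschitz, equals $u$ at $a$ and $b$, and satisfies
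\begin{equation}\label{close}
\Var(w;[a,b])\le S,\qquad\sup_{[a,b]}|w-u|\le S .
\end{equation}
The change of variables formula for $h$ gives $\dot\lambda=\tau(h)\dot h$ and $\dot w=\dot\gamma(h)\dot h$ almost everywhere. We claim that, almost everywhere,
\[
\Psi_n(\dot w)\le\dot\lambda\,\Psi_n\Big(\frac{\dot\gamma(h)}{\tau(h)}\Big),\qquad
\Psi_n^*(F(t,w))\le\dot\lambda\,\Psi_n^*(F(t,w))+\kappa_n .
\]
The first inequality is \eqref{mono}, because $0\le\dot\lambda\le1$. The second is trivial where $\dot\lambda=1$. At almost every other time $\lambda=\sigma\circ\ell$, so $w=u$ and \eqref{stable} applies. Adding the two inequalities and using Lemma \ref{l:time} with \eqref{frozen}, we get
\begin{align*}
\Psi_n(\dot w)+\Psi_n^*(F(t,w))&\le\dot h\,\sfb_n\big(\tau(h),\dot\gamma(h),F(t,w)\big)+\kappa_n\\
&\le\dot h\,\big(\frp(\dot\gamma(h),\zeta(h))+\eps\big)+\kappa_n .
\end{align*}
Integrating and using \eqref{pathcost},
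\begin{equation}\label{cellbound}
\D_n(w;[a,b])\le\sfc(u;a,b)+2\eps S+\kappa_n(b-a).
\end{equation}

\noindent\emph{Step 4: conclusion.}
Glue the curves $w$ over the finitely many cells. By \eqref{cells}, \eqref{path}, \eqref{close} and \eqref{cellbound}, for all large $n$ we obtain a Lipschitz curve $w_n^\eps$ which equals $u$ at the nodes and satisfies
\begin{align*}
\D_n(w_n^\eps;[0,T])&\le\Var_\sfp(u;[0,T])+2\eps C_0\Var(u;[0,T])+\kappa_nT,\\
\Var(w_n^\eps;[0,T])&\le C_0\Var(u;[0,T]),\\
|w_n^\eps(t)-u(t)|&\le C_0\Var(u;[t-\eps,t+\eps]\cap[0,T])\qquad\text{for all }t\in[0,T].
\end{align*}
Do this for $\eps=1/k$, $k\ge2$, with the first $k$ jump times of $u$ among the nodes. Put $u_n:=w_n^{1/k(n)}$, where $k(n)\to\infty$ slowly enough for this curve to be defined for all large $n$.

At a jump time, $u_n(t)=u(t)$ for large $n$. At a continuity point of $u$, the third bound tends to $0$. With the second bound, this gives $u_n\weakto u$. In case (2) we have $C_0=1$, so the convergence is strict by the lower semicontinuity of the variation. Finally, $\W(u_n)\to\W(u)$ by \eqref{energy}, and the first bound yields the $\limsup$ inequality.
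\end{proof}

\end{document}
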